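\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand\theenumi\labelenumi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\mX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
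\DeclareMathOperator{\dist}{dist}

\title[Dense free subgroups of automorphism groups]{Dense free subgroups of automorphism groups of countably categorical structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\l\k{a}b, Gordinowicz and Strobin proved that the automorphism group of every countably infinite ultrahomogeneous poset has a dense free subgroup of rank two. We prove the same for every $\omega$-categorical structure whose automorphism group has no proper open subgroup of finite index. This answers a question of Kaplan and Simon, with the least possible number of generators. More generally, let $G$ be a non-compact Roelcke precompact Polish group. If $k\geq2$ elements of $G$, one of them of finite order, topologically generate the Bohr compactification of $G$, then $G$ has a dense free subgroup of rank $k$. This includes the theorem on posets, and it shows that the topological ranks of $G$ and of its Bohr compactification differ by at most one.
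\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of elements needed to generate a dense subgroup of an automorphism group. The \emph{topological rank} $\rk(G)$ of a topological group $G$ is the least $k\geq1$ such that some $k$ elements generate a dense subgroup; it is $\infty$ if there is no such $k$. Dense free subgroups of rank two were found by McDonough \cite{McD} in $S_\infty$, by Macpherson \cite{Mac} in the automorphism group of the random graph, and by Glass, McCleary and Rubin \cite{GMR} in that of the generic poset. Darji and Mitchell \cite{DM} proved strong forms of topological 2-generation for the rationals and the random graph, and Jonu\v{s}as and Mitchell \cite{JM} dealt with all ultrahomogeneous graphs. Going through Schmerl's classification \cite{Sch}, G\l\k{a}b, Gordinowicz and Strobin obtained the following result.

\begin{theorem}[\cite{GGS}]\label{posets}
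If $A$ is a countably infinite ultrahomogeneous poset, then $\Aut(A)$ has a dense free subgroup of rank two.
\end{theorem}

All these structures are \emph{$\omega$-categorical}: they are countably infinite, and the automorphism group has finitely many orbits on $\ell$-tuples for every $\ell$. For an arbitrary $\omega$-categorical $A$, Macpherson \cite{Mac} found a dense free subgroup of $\Aut(A)$ of infinite rank. Finite rank is not always possible, because in an example of Cherlin and Hrushovski $\Aut(A)$ has $(\Z/2\Z)^\N$ as a quotient (see \cite{KS}).

Kaplan and Simon \cite[Introduction]{KS} asked whether $\Aut(A)$ has a finitely generated dense subgroup whenever $A$ is $\omega$-categorical and $\Aut(A)$ has no non-trivial compact quotient. Their partial answer is the most general earlier result that we know. They proved that the rank is two if $A$ carries a so-called canonical independence relation. They also proved that, in the absence of compact quotients, the rank grows by at most two when one passes from an $\omega$-categorical expansion of $A$ to $A$. We show that two generators suffice, with no assumption on independence relations or expansions.

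The argument works in a larger class of groups. A Polish group $G$ is \emph{Roelcke precompact} if for every neighbourhood $V$ of the identity there is a finite set $F$ with $G=VFV$. These are exactly the automorphism groups of separably categorical metric structures \cite{BT}. Besides the groups above, they include the unitary group of $\ell^2$, the group of increasing homeomorphisms of $[0,1]$ and the isometry group of the Urysohn sphere. By $bG$ we denote the \emph{Bohr compactification} of $G$, that is, the universal compact group into which $G$ maps continuously with dense image. Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a non-compact Roelcke precompact Polish group and let $k\geq2$. Suppose that the images of $g_1,\dots,g_k\in G$ generate a dense subgroup of $bG$, and that $g_1$ has finite order. Then $G$ has a dense free subgroup of rank $k$.
\end{theorem}

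One may always add the identity as the first generator. This gives two corollaries.

\begin{corollary}\label{rank}
Every Roelcke precompact Polish group $G$ satisfies
\[
\rk(bG)\leq\rk(G)\leq\rk(bG)+1.
\]
If $G$ is not compact and $\rk(bG)=1$, in particular if $bG$ is trivial, then $\rk(G)=2$ and $G$ has dense free subgroups of all finite ranks $k\geq2$.
\end{corollary}

\begin{corollary}\label{categorical}
Let $A$ be an $\omega$-categorical structure.
\begin{enumerate}
\item If $\Aut(A)$ has no proper open subgroup of finite index, then it has a dense free subgroup of rank two.
\item $\Aut(A)$ has a finitely generated dense subgroup if and only if its largest profinite quotient has one.
\end{enumerate}
\end{corollary}

Theorem \ref{posets} is also a special case of Theorem \ref{main}; see Proposition \ref{posetprop}. We do not know whether the assumption on the order of $g_1$ can be removed (Remark \ref{open}).

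The generators are not built by extending finite partial isomorphisms. Instead we pass to an isomorphic copy $N$ of the structure inside an iterated ultrapower, on which $\Aut(\Q)$ acts. In Section \ref{SectionG} we show that, up to compact quotients, the group is generated in a uniform way by small elements and one further element. In $N$ the small elements become infinitesimal, and countably many of them can be stored in one automorphism and recovered with the help of $\Aut(\Q)$. Section \ref{SectionQ} provides generators of $\Aut(\Q)$ that can be merged with this automorphism. The construction is carried out in Section \ref{SectionM}.

Lemma \ref{small} was suggested by Hanson's theorem on full existence for bounded ultraimaginary independence \cite{H}, although its proof is different. Storing countably many elements in a product of shifted conjugates is a familiar device; compare the cyclically dense conjugacy classes in \cite{KR,KS,GGS}.

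\section{Preliminaries}

We put $\N=\{0,1,2,\dots\}$. For $E,F\subseteq\Q$ we write $E<F$ if every element of $E$ is smaller than every element of $F$. A \emph{neighbourhood} in a group always means a symmetric open neighbourhood of the identity. For $U\subseteq G$ we put $U^G=\{huh^{-1}:h\in G,\ u\in U\}$.

The isometry group $\Iso(M)$ of a metric space $(M,d)$ carries the topology of pointwise convergence, and $M^\ell$ carries the maximum metric. Let $G\leq\Iso(M)$. The \emph{type} $[a]$ of $a\in M^\ell$ is the closure of the orbit $Ga$. The types of $\ell$-tuples form a metric space $T_\ell$ with
\[
d([a],[b])=\inf_{g\in G}d(ga,b).
\]
We use two published results on Roelcke precompact groups.

\begin{theorem}[{Ben Yaacov and Tsankov \cite[Theorem 2.4]{BT}}]\label{BTthm}
A Polish group is Roelcke precompact if and only if it is isomorphic to a closed subgroup of $\Iso(M)$, for some complete separable metric space $M$, such that every $T_\ell$ is compact.
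\end{theorem}

\begin{theorem}[Ben Yaacov \cite{BY}]\label{BYthm}
If $G$ is a Roelcke precompact Polish group, then the canonical map $G\to bG$ is onto.
\end{theorem}

Until the end of the proof of Theorem \ref{main}, $G\leq\Iso(M)$ is as in Theorem \ref{BTthm}. The metric $d$ is bounded, since $T_2$ is compact. As $G$ is closed, it contains every surjective isometry of $M$ that preserves the types of all tuples. A reader interested only in countable structures may take for $M$ an $\omega$-categorical structure with the $0$--$1$ metric. Then types are orbits and all sufficiently good approximations are equalities.

\begin{lemma}\label{cover}
For every neighbourhood $V$ in $G$, every $\ell$ and every $\eps>0$ there is a finite $C\subseteq M^\ell$ such that each point of $M^\ell$ is within $\eps$ of the set $VC$.
\end{lemma}

\begin{proof}
Since $T_\ell$ is compact, there is a finite $C_0\subseteq M^\ell$ such that each point is within $\eps/2$ of $GC_0$. Shrinking $V$, we may assume that $d(vc,c)<\eps/2$ for $v\in V$ and $c\in C_0$. Write $G=VFV$ with $F$ finite. A point $vfv'c$ of $GC_0$ is within $\eps/2$ of $vfc$, so $C=FC_0$ works.
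\end{proof}

An \emph{extension} of $M$ is a complete separable metric space $N\supseteq M$ together with $1$-Lipschitz maps $N^\ell\ni a\mapsto[a]\in T_\ell$ for $\ell\geq1$. We require that these maps extend the type maps of $M$, and that corresponding subtuples of tuples of equal type have equal type. By $\Aut(N)$ we denote the group of surjective type-preserving isometries of $N$. The following general theorem, a form of the usual back-and-forth argument, will allow us to look for generators in $\Aut(N)$.

\begin{theorem}\label{general}
Let $N$ be an extension of $M$. Suppose that for all tuples $a,b$ in $N$ with $[a]=[b]$ and every $\eps>0$ there is $h\in\Aut(N)$ with $d(ha,b)<\eps$. Then $\Aut(N)$ and $G$ are isomorphic as topological groups.
\end{theorem}

\begin{proof}
Let $(m_i)$ be dense in $M$, and let $(x_i)$ list a countable dense subset of $N$, each point infinitely often. We construct $h_i\in\Aut(N)$ and finite sets $A_0\subseteq A_1\subseteq\dots\subseteq M$, starting from $h_0=\mathrm{id}$ and $A_0=\{m_0\}$.

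Let $a$ enumerate $A_i$. The tuple $(h_ia,x_i)$ has the type of some tuple $(a',m')$ in $M$. Then $[a']=[a]$. After applying an element of $G$ to $(a',m')$, we may therefore assume that $d(a',a)<2^{-i-1}$. Choose $h_{i+1}\in\Aut(N)$ which sends $(a',m')$ to within $2^{-i-1}$ of $(h_ia,x_i)$, and put $A_{i+1}=A_i\cup\{m',m_i\}$.

We have $d(h_{i+1}m,h_im)<2^{-i}$ for $m\in A_i$. Hence the maps $h_i|_M$ converge pointwise to a type-preserving isometric embedding $J\colon M\to N$. The point $m'$ chosen at step $i$ satisfies $d(Jm',x_i)<2^{-i+1}$. So $J(M)$ is dense and complete, and thus equals $N$. The map $h\mapsto J^{-1}hJ$ is the required isomorphism.
\end{proof}

\section{$G$ -- the Roelcke precompact group}\label{SectionG}

We begin with a known fact about finite coverings of groups; see \cite[Theorem 12.7]{PB}. We include its short proof.

\begin{lemma}\label{partition}
If $G=F(A_1\cup\dots\cup A_m)$ with $F$ finite, then $G=EA_iA_i^{-1}$ for some $i$ and some finite $E$.
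\end{lemma}

\begin{proof}
We use induction on $m$; the case $m=0$ cannot occur. Suppose that some $g$ lies outside $FA_mA_m^{-1}$, as otherwise we are done. Then $gA_m\cap FA_m=\emptyset$, so $A_m\subseteq g^{-1}F(A_1\cup\dots\cup A_{m-1})$. Hence $G=(F\cup Fg^{-1}F)(A_1\cup\dots\cup A_{m-1})$, and the inductive hypothesis applies.
\end{proof}

The next lemma says that $V$ and a single conjugate of $V$ generate all conjugates of a smaller neighbourhood. It is essential that the number of factors does not depend on $V$.

\begin{lemma}\label{small}
For every neighbourhood $V$ in $G$ there are $t\in V^G$ and a neighbourhood $U$ such that $U^G\subseteq(V\,tVt^{-1})^3$.
\end{lemma}

\begin{proof}
Take a neighbourhood $W$ with $W^6\subseteq V$ and a finite $F$ with $G=WFW$. Since $wfw'=f(f^{-1}wf)w'$, we have $G=F\,W^G\,W$.

From each set $WfW$ with $f\in F$ that meets $W^G$, pick one element of $W^G$. This gives $t_1,\dots,t_m\in W^G$ with $W^G\subseteq\bigcup_iW^2t_iW^2$. Therefore $G=F\bigcup_iW^2t_iW^3$. By Lemma \ref{partition} there are $t\in\{t_1,\dots,t_m\}$ and a finite $E$ such that $G=ES$, where
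\[
S=W^2\,tW^6t^{-1}\,W^2=S^{-1}.
\]
Put $U=\bigcap_{e\in E}eWe^{-1}$. Let $u\in U$ and $h\in G$, and write $h=es$ with $e\in E$ and $s\in S$. Then
\[
h^{-1}uh=s^{-1}(e^{-1}ue)s\in SWS\subseteq(V\,tVt^{-1})^2\,V.\qedhere
\]
\end{proof}

Now we measure how far conjugates of small elements can move a tuple. What follows is a metric version of the Lascar distance. Fix $\ell$. For $a,b\in M^\ell$, $r\geq1$ and a neighbourhood $U$ put
\[
\rho_{r,U}(a,b)=\inf\{d(sa,b):s\in(U^G)^r\},\qquad
\rho_r=\sup_U\rho_{r,U},\qquad\rho=\inf_r\rho_r.
\]
We also fix a decreasing basis $(V_j)_{j\in\N}$ of neighbourhoods in $G$.

\begin{lemma}\label{rho}
The function $\rho$ is a $G$-invariant pseudometric on $M^\ell$ with $\rho\leq d$. Moreover:
\begin{enumerate}
\item for every $\eps>0$ there is $r$ such that $\rho_{r,U}<\rho+\eps$ for all $U$;
\item $\sup\{\rho(a,sa):a\in M^\ell,\ s\in V_j^G\}\to0$ as $j\to\infty$;
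\item $(M^\ell,\rho)$ is totally bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $(U^G)^r$ is symmetric, invariant under conjugation, and contains the identity. So $\rho_{r,U}$ is symmetric, $G$-invariant, at most $d$, and $1$-Lipschitz in each variable. These properties pass to $\rho_r$ and $\rho$. The triangle inequality for $\rho$ follows from
\[
\rho_{r+r',U}(a,c)\leq\rho_{r,U}(a,b)+\rho_{r',U}(b,c).
\]
Being invariant and Lipschitz, all these functions may be viewed as continuous functions on the compact space $T_{2\ell}$. By Dini's theorem, the monotone limits $\rho_r\searrow\rho$ and $\rho_{1,V_j}\nearrow\rho_1$ are uniform. The first limit gives (i). The second gives (ii), because $\rho\leq\rho_1$ and $\rho_{1,V_j}(a,sa)=0$ for $s\in V_j^G$. Finally, (iii) follows from (ii), Lemma \ref{cover} and $\rho\leq d$.
\end{proof}

\begin{lemma}[Key Lemma]\label{KeyG}
Suppose that the images of $g_1,\dots,g_k\in G$ generate a dense subgroup of $bG$. Then there is a sequence $(y_j)$ in $G$ with the following property. For every $\ell$ and $\eps>0$ there are $r\geq1$ and a finite set $\W$ of group words in $k$ letters such that, for all sufficiently large $j$ and all $a,b\in M^\ell$ with $d([a],[b])<\eps$,
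\[
d\bigl(s\,w(g_1,\dots,g_{k-1},y_j)\,a,\ b\bigr)<3\eps
\]
for some $w\in\W$ and some $s\in(V_j\,y_jV_jy_j^{-1})^r$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{small} to $V_j\cap g_k^{-1}V_jg_k$. We get $t_j\in V_j^G$ and a neighbourhood $U_j$. Put $y_j=g_kt_j$. Conjugating the inclusion of that lemma by $g_k$, we obtain
\begin{equation}\label{incl}
U_j^G\subseteq(V_j\,y_jV_jy_j^{-1})^3.
\end{equation}

Fix $\ell$ and $\eps$. Let $X$ be the completion of the metric quotient of $(M^\ell,\rho)$. It is compact by Lemma \ref{rho}(iii), so $\Iso(X)$ with the supremum metric is a compact group. Let $\pi\colon G\to\Iso(X)$ be the natural homomorphism. By Lemma \ref{rho}(ii), $\pi$ is continuous and $\pi(t_j)\to1$. Thus $\pi(y_j)\to\pi(g_k)$.

Since $\pi$ factors through $bG$, the elements $\pi(g_1),\dots,\pi(g_k)$ generate a dense subgroup of $\pi(G)$. So there is a finite set of words $\W$ such that the elements $\pi(w(g_1,\dots,g_k))$, $w\in\W$, are $\eps/2$-dense in $\pi(G)$. Write $w_j=w(g_1,\dots,g_{k-1},y_j)$. For all large $j$, the elements $\pi(w_j)$, $w\in\W$, are $\eps$-dense in $\pi(G)$. Let $r_0$ be given by Lemma \ref{rho}(i), and put $r=3r_0$.

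Now let $j$ be large and $d([a],[b])<\eps$. Choose $g\in G$ with $d(ga,b)<\eps$, and then $w\in\W$ with $\rho(w_ja,ga)<\eps$. We get $\rho(w_ja,b)<2\eps$, and hence $\rho_{r_0,U_j}(w_ja,b)<3\eps$. So $d(sw_ja,b)<3\eps$ for some $s\in(U_j^G)^{r_0}$, and \eqref{incl} finishes the proof.
\end{proof}

\section{$\Aut(\Q)$ -- the automorphisms of the rational chain}\label{SectionQ}

Here $\Aut(\Q)$ is the group of increasing bijections of $\Q$, with its usual permutation group topology. Each of its elements extends to an increasing homeomorphism of $\R$. Define $p\in\Aut(\Q)$ by
\[
p(x)=\begin{cases}
x-1,&x\leq-1,\\
2x,&-1\leq x\leq0,\\
x-\frac12\dist(x,\N),&x\geq0.
\end{cases}
\]
Thus $p(x)\leq x$ for all real $x$, with equality exactly when $x\in\N$. Fix $k\geq2$ and $m\geq1$, and put $P=p^m$. Consider the nonempty closed set
\[
\mX=\{(p_2,\dots,p_k)\in\Aut(\Q)^{k-1}:p_k(x)=x+\tfrac12\text{ for all }x\geq0\}.
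\]

Let $(p_2,\dots,p_k)\in\mX$ and let $z<0$ be rational. Suppose that $u_2,\dots,u_k$ are finite increasing partial maps with $\dom u_i<\{z\}$ and $\rng u_i<\{p_i(z)\}$. Then there is a tuple in $\mX$ whose entries extend the maps $u_i$ and agree with the $p_i$ on $[z,\infty)$. We call it a \emph{modification below $z$}. Modifications below $z$ converge to the original tuple as $z\to-\infty$.

\begin{lemma}\label{Qdense}
Let $a,b$ be increasing tuples of rationals of the same length. The set of tuples in $\mX$ for which some word in $P$ and $p_k^{-1}Pp_k$ sends $a$ to $b$ is open and dense.
\end{lemma}

\begin{proof}
Openness is clear. Fix a tuple in $\mX$ and put $q=p_k$ and $R=q^{-1}Pq$. We have $R(x)\leq x$ for all real $x$, with equality only at $q^{-1}(0)<0$ and at $\frac12,\frac32,\dots$. So $P$ and $R$ have no common real fixed point. Hence $PR(x)<x$ on $\R$, and every forward orbit of $PR$ tends to $-\infty$.

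Choose $j$ so large that, for $a'=(PR)^ja$ and $b'=(PR)^jb$, all entries of $qa'$ and $b'$ are below $-1$. The computations of $a'$, $b'$ and $qa'$ use finitely many values of $q$. For all sufficiently negative $z$ they are therefore unaffected by modifications below $z$.

Fix such a $z$. For large $i$, the entries of $P^ib'$ are below $z$ and those of $P^iqa'$ are below $q(z)$. Modify $q$ below $z$ to $\tilde q$ with $\tilde qP^ib'=P^iqa'$, and put $\tilde R=\tilde q^{-1}P\tilde q$. Then $\tilde R^ia'=P^ib'$. Hence $(P\tilde R)^{-j}P^{-i}\tilde R^i(P\tilde R)^j$ sends $a$ to $b$.
\end{proof}

\begin{lemma}\label{Qfree}
For every non-trivial reduced word $w$ in $k$ letters, the set of tuples in $\mX$ with $w(p,p_2,\dots,p_k)\neq1$ is open and dense.
\end{lemma}

\begin{proof}
We first find a free action of the free group $\mathbb F$ of rank $k$ on $\Q$, by automorphisms $h_1,\dots,h_k$ with $h_1(x)=x-1$. Let $\chi\colon\mathbb F\to\Z$ send the first generator to $-1$ and the others to $0$. The kernel of $\chi$ is free, so it has a left-invariant linear order. Declare $g<h$ if $\chi(g)<\chi(h)$, or if $\chi(g)=\chi(h)$ and $g^{-1}h$ is positive in the kernel. This is a left-invariant order on $\mathbb F$.

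So $\mathbb F$ acts freely by automorphisms on the lexicographic product $\mathbb F\times\Q$, which is isomorphic to $\Q$. The first generator $h_1$ moves every point down, and its orbits are unbounded in both directions. Match one interval $(h_1x,x]$ with $(-1,0]\cap\Q$ and extend equivariantly. This identifies the ordered set with $\Q$ so that $h_1(x)=x-1$.

Now fix a tuple in $\mX$ and a rational $z<0$. Let $Y$ consist of one point $x$ and its successive images under the letters of $w(h_1,\dots,h_k)$. Conjugating the action by a translation, which leaves $h_1$ unchanged, we may assume that $Y<\{-1,z,p_2(z),\dots,p_k(z)\}$. Then $p=h_1$ on $Y$. Modify the tuple below $z$ so that its entries extend the maps $h_i\cap(Y\times Y)$, $2\leq i\leq k$. For the modified tuple, $w$ sends $x$ to $w(h_1,\dots,h_k)x\neq x$. This proves density, and openness is clear.
\end{proof}

Put $p_1=p$. The two lemmas and the Baire category theorem in $\mX$ give the result of this section.

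\begin{lemma}[Key Lemma]\label{KeyQ}
For all $k\geq2$ and $m\geq1$ there are $p_1,\dots,p_k\in\Aut(\Q)$ such that
\begin{enumerate}
\item $p_1$ fixes $\N$ pointwise;
\item $p_1^m$ and $p_k^{-1}p_1^mp_k$ generate a dense subgroup of $\Aut(\Q)$;
\item $p_1,\dots,p_k$ freely generate a free group.
\end{enumerate}
\end{lemma}

\section{$M^*$ -- the iterated ultrapower}\label{SectionM}

In this section $G$ and $g_1,\dots,g_k$ are as in Theorem \ref{main}, and $(y_j)$ is given by Lemma \ref{KeyG}. We recall the classical iterated ultrapower (see \cite[Section 6.5]{CK}) in the form that we need.

Fix a non-principal ultrafilter $\U$ on $\N$. A function $\alpha$ on $\N^\Q$ is \emph{supported by} a finite set $F\subseteq\Q$ if $\alpha(n)$ depends only on $n|_F$. If $F=\{x_1<\dots<x_i\}$ and $\alpha$ takes values in a compact metric space, put
\[
\Lim\alpha=\lim_{n(x_1)\to\U}\ \dots\ \lim_{n(x_i)\to\U}\alpha(n).
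\]
This does not depend on the choice of $F$. A finitely supported condition on $n$ holds \emph{almost everywhere} (a.e.) if its indicator function has limit $1$. These conditions form an ultrafilter in the algebra of finitely supported subsets of $\N^\Q$, and $\Lim$ is the limit along it. For all $x\neq x'$ in $\Q$ and $j\in\N$ we have $n(x)\geq j$ a.e.\ and $n(x)\neq n(x')$ a.e.

Let $M^\sharp$ and $G^\sharp$ be the sets of finitely supported functions from $\N^\Q$ to $M$ and to $G$. We identify $M$ and $G$ with the constant functions. For tuples in $M^\sharp$ put
\[
d(\alpha,\beta)=\Lim d(\alpha(n),\beta(n)),\qquad[\alpha]=\Lim\,[\alpha(n)].
\]
Let $M^*$ be the completion of the metric quotient of $M^\sharp$. The type maps are $1$-Lipschitz, so they extend to $M^*$. They are compatible with passing to subtuples, because the corresponding maps between the spaces $T_\ell$ are continuous. Thus every closed separable subspace of $M^*$ containing $M$ is an extension of $M$.

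The group $G^\sharp$ acts on $M^\sharp$ pointwise, and $\Aut(\Q)$ acts by $(\varphi\alpha)(n)=\alpha(n\circ\varphi)$. Both actions preserve distances and types, so they extend to $M^*$. For $\gamma\in G^\sharp$, the conjugate $\varphi\gamma\varphi^{-1}$ is the element $n\mapsto\gamma(n\circ\varphi)$ of $G^\sharp$. If $\alpha$ and $\gamma$ are supported by $F$, then $\varphi\alpha$ and $\varphi\gamma\varphi^{-1}$ are supported by $\varphi(F)$ and depend only on $\varphi|_F$. In particular, if $\varphi$ fixes $F$ pointwise, then it fixes $\alpha$ and commutes with $\gamma$.

Call $\gamma\in G^\sharp$ \emph{infinitesimal} if, for every $j$, we have $\gamma(n)\in V_j$ a.e. The infinitesimal elements form a subgroup normalized by $\Aut(\Q)$.

\begin{lemma}\label{left}
Let $\alpha\in M^\sharp$ be supported by $E$, and let $\gamma$ be infinitesimal and supported by $F$. If $E<F$, then $\gamma\alpha=\alpha$ in $M^*$.
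\end{lemma}

\begin{proof}
In $\Lim d(\gamma(n)\alpha(n),\alpha(n))$, the limits over the coordinates in $F$ are the inner ones. While they are taken, $\alpha(n)$ is a fixed point of $M$ and $\gamma(n)$ tends to the identity. So the inner limit is $0$.
\end{proof}

Define $\tau\in G^\sharp$ by $\tau(n)=y_{n(0)}$. It is supported by $\{0\}$.

\begin{lemma}\label{transitive}
Let $\alpha,\beta\in(M^\sharp)^\ell$ and $d([\alpha],[\beta])<\eps$. Then $d(\delta\alpha,\beta)\leq3\eps$ for some $\delta$ in the group generated by $g_1,\dots,g_{k-1},\tau$ and the infinitesimal elements.
\end{lemma}

\begin{proof}
Take $r$ and $\W$ from Lemma \ref{KeyG}, and a finite set $F\ni0$ supporting $\alpha$ and $\beta$. Almost everywhere, $d([\alpha(n)],[\beta(n)])<\eps$ and $j=n(0)$ is large enough for that lemma. For such $n$, choose a word $w\in\W$ and elements $v_1(n),\dots,v_{2r}(n)\in V_{n(0)}$ which witness its conclusion for $\alpha(n)$ and $\beta(n)$. Make these choices depend only on $n|_F$, and put $v_i(n)=1$ for the remaining $n$.

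Each $v_i$ is infinitesimal, since $n(0)\geq j$ a.e.\ for every $j$. As $\W$ is finite, one word $w$ is chosen a.e. The required element is
\[
\delta=v_1\,\tau v_2\tau^{-1}\cdots v_{2r-1}\,\tau v_{2r}\tau^{-1}\;w(g_1,\dots,g_{k-1},\tau).\qedhere
\]
\end{proof}

Since $G$ is not compact, neither is $M$. So there are $\eta>0$ and points $e_0,e_1,\dots\in M$ at pairwise distances at least $\eta$. For $x\in\Q$ define $\xi_x\in M^\sharp$ by $\xi_x(n)=e_{n(x)}$. Then $\varphi\xi_x=\xi_{\varphi(x)}$, and $d(\xi_x,\xi_{x'})\geq\eta$ for $x\neq x'$.

\begin{lemma}[Key Lemma]\label{KeyM}
There are a countable set $N_0\subseteq M^\sharp$ and a countable group $H$ of infinitesimal elements with the following properties, where $N$ is the closure of $N_0$ in $M^*$ and $\Delta=\langle g_1,\dots,g_{k-1},\tau,H\rangle$.
\begin{enumerate}
\item $M\subseteq N$, and $\xi_x\in N_0$ for all $x\in\Q$.
\item $N_0$ is invariant under $\Delta$ and $\Aut(\Q)$, and $\Aut(\Q)$ normalizes $H$.
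\item The homomorphism $\Aut(\Q)\to\Aut(N)$ is continuous.
\item The image of $\Delta$ is dense in $\Aut(N)$, and $\Aut(N)\cong G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the trivial group $H$, and with the set $N_0$ consisting of the $\xi_x$ and a countable dense subset of $M$. Repeat the following step countably many times and take unions.
\begin{itemize}
\item For every rational $\eps>0$ and all tuples $\alpha,\beta$ in $N_0$ with $d([\alpha],[\beta])<\eps$, adjoin to $H$ the finitely many infinitesimal elements occurring in one $\delta$ from Lemma \ref{transitive}.
\item Replace $H$ by the group generated by its conjugates under $\Aut(\Q)$.
\item Close $N_0$ under the actions of $\Delta$ and $\Aut(\Q)$.
\end{itemize}
Everything stays countable, because a finitely supported function has a countable $\Aut(\Q)$-orbit. Thus (i) and (ii) hold. Each point of the dense set $N_0$ has an open stabilizer in $\Aut(\Q)$, which gives (iii).

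Let $a,b\in N^\ell$ have the same type and let $\eps>0$ be rational. Choose tuples $\alpha,\beta$ in $N_0$ at distance less than $\eps/2$ from $a,b$ respectively. Then $d([\alpha],[\beta])<\eps$, so by construction some $\delta\in\Delta$ satisfies $d(\delta a,b)<4\eps$. This shows that the image of $\Delta$ is dense in $\Aut(N)$ and that Theorem \ref{general} applies.
\end{proof}

We are ready to prove the main theorem. Elements of $\Delta$ and of $\Aut(\Q)$ will be denoted by the same letters as the automorphisms of $N$ that they induce.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{KeyM} it is enough to find a dense free subgroup of rank $k$ in $\Aut(N)$.

\emph{The generators.} List $H$ as $h_1,h_2,\dots$, with repetitions allowed. Conjugating $h_j$ by a suitable element of $\Aut(\Q)$, we obtain $s_j\in H$ supported by a nonempty finite set $F_j\subseteq\N$, where
\[
\{0\}<F_1<F_2<\cdots.
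\]
Put $c_0=\tau$ and $c_j=\tau s_1\cdots s_j$. Then $c_j$ is supported by $E_j=\{0\}\cup F_1\cup\dots\cup F_j$.

Let $\alpha\in N_0$ be supported by $E$. For large $j$ we have $E\cup E_{j-1}<F_j$. By Lemma \ref{left}, $s_j$ then fixes both $\alpha$ and $c_{j-1}^{-1}\alpha$ as points of $N$. So the sequences $c_j\alpha$ and $c_j^{-1}\alpha$ are eventually constant. As $N_0$ is dense, $(c_j)$ converges to some $c\in\Aut(N)$.

Let $m$ be the order of $g_1$, and take $p_1,\dots,p_k$ from Lemma \ref{KeyQ}. Define
\[
f_i=g_ip_i\quad(1\leq i<k),\qquad f_k=c\,p_k.
\]
Let $K$ be the closure of $\langle f_1,\dots,f_k\rangle$ in $\Aut(N)$.

\emph{Density.} The constant $g_1$ commutes with $\Aut(\Q)$, so $f_1^m=p_1^m$. Since $p_1$ fixes $\N$ pointwise, it commutes with every $c_j$, and hence with $c$. Therefore
\[
f_k^{-1}f_1^mf_k=p_k^{-1}p_1^mp_k.
\]
By Lemmas \ref{KeyQ}(ii) and \ref{KeyM}(iii), $K$ contains the image of $\Aut(\Q)$. It follows that $g_1,\dots,g_{k-1},c\in K$.

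Fix $j\geq0$. For $i\in\N$ choose $\varphi_i\in\Aut(\Q)$ which fixes $E_j$ pointwise and sends $\min F_{j+1}$ above $i$. Then
\[
\varphi_ic\varphi_i^{-1}=\lim_{l\to\infty}c_j\,(\varphi_is_{j+1}\varphi_i^{-1})\cdots(\varphi_is_l\varphi_i^{-1}).
\]
The factors in parentheses are infinitesimal and supported above $i$. By Lemma \ref{left}, $\varphi_ic\varphi_i^{-1}$ agrees with $c_j$ at every point of $N_0$ supported below $i$. So $\varphi_ic\varphi_i^{-1}\to c_j$ as $i\to\infty$, and $c_j\in K$.

Thus $K$ contains $\tau=c_0$ and every $s_j=c_{j-1}^{-1}c_j$, and hence every $h_j$. So $K$ contains the image of $\Delta$, and $K=\Aut(N)$ by Lemma \ref{KeyM}(iv).

\emph{Freeness.} Let $w$ be a non-trivial reduced word. By Lemma \ref{KeyQ}(iii), the element $\psi=w(p_1,\dots,p_k)$ of $\Aut(\Q)$ is not the identity. Moving all the factors $p_i^{\pm1}$ to the right, we can write
\[
w(f_1,\dots,f_{k-1},c_jp_k)=\gamma_j\psi.
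\]
Here $\gamma_j\in G^\sharp$ is a product of conjugates of $g_1^{\pm1},\dots,g_{k-1}^{\pm1},c_j^{\pm1}$ by members of a finite set $\Phi\subseteq\Aut(\Q)$ that does not depend on $j$. So each $\gamma_j$ is supported by a finite subset of $Z=\bigcup_{\varphi\in\Phi}\varphi(\N)$.

The set $Z$ has finitely many points in each bounded interval, whereas $\psi$ moves all points of some interval. Choose $x\notin Z$ with $\psi(x)\neq x$. The element $\beta_j=\gamma_j\psi\xi_x=\gamma_j\xi_{\psi(x)}$ is supported by a finite set that does not contain $x$. Take $\varphi\in\Aut(\Q)$ which fixes this set pointwise and moves $x$. Then
\[
d(\beta_j,\xi_x)=d(\beta_j,\xi_{\varphi(x)})\qquad\text{and}\qquad d(\xi_x,\xi_{\varphi(x)})\geq\eta,
\]
so $d(\beta_j,\xi_x)\geq\eta/2$. Letting $j\to\infty$, we see that $w(f_1,\dots,f_k)$ moves $\xi_x$ by at least $\eta/2$. Hence $f_1,\dots,f_k$ freely generate a free group.
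\end{proof}

\begin{proof}[Proof of Corollary \ref{rank}]
The first inequality is clear, and $G=bG$ if $G$ is compact. Suppose that $G$ is not compact and $\rk(bG)<k<\infty$. By Theorem \ref{BYthm} there are $g_2,\dots,g_k\in G$ whose images generate a dense subgroup of $bG$. Theorem \ref{main} with $g_1=1$ gives a dense free subgroup of rank $k$. In particular $G$ is not abelian, so $\rk(G)\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{categorical}]
The group $G=\Aut(A)$ is Roelcke precompact by Theorem \ref{BTthm}. It is not compact, because it has an infinite orbit on $A$. By Theorem \ref{BYthm} and the open mapping theorem, $bG$ is a topological quotient of $G$. So $bG$ has a basis of open subgroups at the identity, and it is the largest profinite quotient of $G$ (compare \cite[Section 2.3]{KS}). Both statements now follow from Corollary \ref{rank}.
\end{proof}

\section{Remarks}

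We first check that Theorem \ref{main} contains Theorem \ref{posets}. By \cite{Sch}, the countably infinite ultrahomogeneous posets are the antichain $\A_\omega$, the disjoint unions $\B_n$ of $n$ copies of $\Q$ ($1\leq n\leq\omega$), the $\Q$-indexed chains $\mC_n$ of antichains of size $n$ ($2\leq n\leq\omega$), and the generic poset $\D$. All of them are $\omega$-categorical.

\begin{proposition}\label{posetprop}
If $A$ is a countably infinite ultrahomogeneous poset, then $G=\Aut(A)$ satisfies the assumptions of Theorem \ref{main} with $k=2$.
\end{proposition}

\begin{proof}
Suppose first that $A$ is not $\B_n$ with $2\leq n<\omega$. Let $g\in G$, let $Y\subseteq A$ be finite, and let $V$ be the pointwise stabilizer of $Y$. There is $h\in G$ such that all points of $hY$ are incomparable with all points of $Y\cup gY$ (for $\A_\omega$, $\B_\omega$ and $\D$), or lie strictly above all of them (for $\B_1$ and $\mC_n$). Then $g|_Y\cup\mathrm{id}_{hY}$ extends to an automorphism, so $g\in hVh^{-1}V$.

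Thus $G=V^GV$ for all basic neighbourhoods $V$. A compact group has a basis of conjugation-invariant neighbourhoods, so $bG$ is trivial, and we take $g_1=g_2=1$.

For $2\leq n<\omega$ we have $\Aut(\B_n)=\Aut(\Q)^n\rtimes S_n$. By the case of $\B_1$, each factor $\Aut(\Q)$ has trivial image in $bG$. So we take for $g_1$ and $g_2$ the transposition $(1\,2)$ and the cycle $(1\,2\,\dots\,n)$ in the subgroup $S_n$.
\end{proof}

\begin{remark}
Roelcke precompactness cannot be dropped from Corollary \ref{rank}. The discrete group of finitary even permutations of $\N$ is not finitely generated. It has no non-trivial finite-dimensional unitary representation, so its Bohr compactification is trivial.
\end{remark}

\begin{remark}
For the posets with trivial $bG$, stronger results are known: the group has a dense conjugacy class, even a cyclically dense one \cite{GGS,KS}. This does not extend to Corollary \ref{categorical}(i). Let $G$ be the automorphism group of the countable dense circular order. It is generated by the point stabilizers, which are copies of $\Aut(\Q)$, so $bG$ is trivial. The automorphisms that fix some point and the automorphisms that swap some two points form disjoint nonempty open sets, both invariant under conjugation. So $G$ has no dense conjugacy class.
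\end{remark}

\begin{remark}\label{open}
For a non-compact Roelcke precompact Polish group $G$, Theorem \ref{main} gives the exact formula
\[
\rk(G)=\max\{2,\rk(bG)\}
\]
when $\rk(bG)\in\{1,\infty\}$. It also gives it when some topological generating tuple of $bG$ of least length has an entry that lifts to an element of finite order in $G$. This is so, for example, when $bG$ is finite and $G\to bG$ splits. In the remaining cases we have determined $\rk(G)$ only up to one, and we do not know whether the formula always holds. The order of $g_1$ was used once, to obtain $f_1^m=p_1^m$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BY} I. Ben Yaacov, \emph{On a Roelcke-precompact Polish group that cannot act transitively on a complete metric space}, Israel J. Math. 224 (2018); arXiv:1510.00238.

\bibitem{BT} I. Ben Yaacov and T. Tsankov, \emph{Weakly almost periodic functions, model-theoretic stability, and minimality of topological groups}, Trans. Amer. Math. Soc. 368 (2016); arXiv:1312.7757.

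\bibitem{CK} C. C. Chang and H. J. Keisler, \emph{Model Theory}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{DM} U. B. Darji and J. D. Mitchell, \emph{Approximation of automorphisms of the rationals and the random graph}, J. Group Theory 14 (2011), 361--388.

\bibitem{GGS} S. G\l\k{a}b, P. Gordinowicz and F. Strobin, \emph{Dense free subgroups of automorphism groups of homogeneous partially ordered sets}, Forum Math. 31 (2019); arXiv:1708.00746.

\bibitem{GMR} A. M. W. Glass, S. H. McCleary and M. Rubin, \emph{Automorphism groups of countable highly homogeneous partially ordered sets}, Math. Z. 214 (1993), 55--66.

\bibitem{H} J. Hanson, \emph{Bounded ultraimaginary independence and its total Morley sequences}, arXiv:2201.03631.

\bibitem{JM} J. Jonu\v{s}as and J. D. Mitchell, \emph{Topological 2-generation of automorphism groups of countable ultrahomogeneous graphs}, Forum Math. 29 (2017); arXiv:1602.05766.

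\bibitem{KS} I. Kaplan and P. Simon, \emph{Automorphism groups of finite topological rank}, Trans. Amer. Math. Soc. 372 (2019), 2011--2043.

\bibitem{KR} A. S. Kechris and C. Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. Lond. Math. Soc. (3) 94 (2007), 302--350.

\bibitem{Mac} H. D. Macpherson, \emph{Groups of automorphisms of $\aleph_0$-categorical structures}, Quart. J. Math. Oxford (2) 37 (1986), 449--465.

\bibitem{McD} T. P. McDonough, \emph{A permutation representation of a free group}, Quart. J. Math. Oxford (2) 28 (1977), 353--356.

\bibitem{PB} I. Protasov and T. Banakh, \emph{Ball Structures and Colorings of Graphs and Groups}, Math. Stud. Monogr. Ser. 11, VNTL, Lviv, 2003.

\bibitem{Sch} J. H. Schmerl, \emph{Countable homogeneous partially ordered sets}, Algebra Universalis 9 (1979), 317--321.

\end{thebibliography}

\end{document}
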